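# Large deviations for quasilinear SPDEs with continuous flux and degenerate measurable diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Freidlin–Wentzell large deviation principle (LDP) for
$$du+\operatorname{div}B(u)\,dt=\operatorname{div}(A(u)\nabla u)\,dt+\sqrt\varepsilon\,\sigma(x,u)\cdot dW\qquad\text{on }\mathbb T^d$$
in $C([0,T];L^p)$, for all initial data in $L^p$, $1\le p<\infty$. The matrix $A$ need only be nonnegative and locally integrable, and $B$ need only be continuous. Neither is subject to a growth condition. If $A$ is uniformly positive definite and $p\ge2$, the LDP also holds in the norm of $L^2(0,T;H^1)$.

## 1. Introduction

### Known results

Dong, R. Zhang and T. Zhang [6] proved the LDP for this equation in $C([0,T];L^2)$. They assume that $A,B$ are $C^1$ and globally Lipschitz, that $cI\le A\le CI$, that $\sigma=\sigma(u)$ is Lipschitz, and that $u_0\in\bigcap_{p<\infty}L^p$.

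For $A=0$, a smooth flux of polynomial growth and Lipschitz $\sigma$, Dong, Wu, R. Zhang and T. Zhang [5] proved the LDP in the weaker topology of $L^1(0,T;L^1)$. The later results for fractional diffusion [1] and for obstacle problems [12] are in that same topology. Isotropic diffusions of porous medium type are treated in [16] and [19].

The variational results [13, 15, 18] require coercivity, growth bounds, and local monotonicity or local Lipschitz estimates in a Gelfand triple. LDPs that are uniform over non-compact sets of initial data are known for semilinear equations; see for example [17]. Well-posedness for anisotropic degenerate $A$ is proved in [3, 9], for a differentiable flux and $A^{1/2}$ Hölder continuous with exponent larger than $1/2$.

### What is new

Theorem 2 contains the main theorems of [6] and [5] and improves them as follows.

1. **Ellipticity, regularity and growth conditions are removed.** Any matrix $A\ge0$ in $L^1_{\rm loc}$ and any continuous $B$ are allowed. This includes anisotropic parabolic–hyperbolic equations, the Stefan problem, and $A=m|u|^{m-1}I$ for every $m>0$, each with arbitrary convection. I know of no earlier LDP for general anisotropic degenerate $A$ with this noise, even for smooth coefficients.
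2. **The topology is stronger and the data are rougher.** The LDP holds in $C([0,T];L^p)$ for $u_0\in L^p$, including $p=1$ and $A=0$. It is uniform over compact sets of data.
3. **The noise is rougher.** It may be measurable in $x$ and Osgood continuous in $u$. The Osgood condition is sharp.
4. **The coefficients may depend on $\varepsilon$.** For example, a viscosity may vanish at any rate. Uniqueness for the SPDE is not needed.
5. **Under the hypotheses of [6] the conclusion is also stronger.** The LDP holds in $C([0,T];L^2)\cap L^2(0,T;H^1)$. In $C([0,T];L^2)$ it is uniform over bounded subsets of $L^q$, for any $q>2$.

Gradient-dependent noise, nonlocal diffusion and obstacles are not treated here.

The proof uses the kinetic formulation and doubling of variables [11, 2, 4, 3], with a cut-off in the kinetic variable as in [9]. The comparison with a skeleton driven by the same control comes from [14]. The change of measure in the upper bound goes back to Föllmer [7].

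## 2. Setting and results

Let $Q_T=(0,T)\times\mathbb T^d$ and $\mathcal C_p=C([0,T];L^p(\mathbb T^d))$. Let $W=(\beta_k)$ be a sequence of independent Brownian motions on a stochastic basis satisfying the usual conditions. A *control* is a predictable $\ell^2$-valued process $h$ with $\|h\|:=\|h\|_{L^2(0,T;\ell^2)}<\infty$ a.s.

Fix a smooth even function $\theta$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$. Put $\theta_R=\theta(\cdot/R)$.

A *triple* $(A,B,\sigma)$ consists of:

- a locally integrable Borel map $A$ from $\mathbb R$ to the symmetric nonnegative $d\times d$ matrices;
- a continuous map $B:\mathbb R\to\mathbb R^d$;
- a Borel map $\sigma:\mathbb T^d\times\mathbb R\to\ell^2$, continuous in its second variable, with $|\sigma(x,r)|\le L(1+|r|)$.

Symmetry is no restriction, because the antisymmetric part of $A$ does not contribute to $\operatorname{div}(A(u)\nabla u)$. We write $a=A^{1/2}\in L^2_{\rm loc}$.

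We say that $(A_n,B_n,\sigma_n)\to(A,B,\sigma)$ if the triples share the constant $L$, $A_n\to A$ in $L^1_{\rm loc}$, $B_n\to B$ locally uniformly, and
$$\sup_{|r|\le R}|\sigma_n(\cdot,r)-\sigma(\cdot,r)|\to0\quad\text{in }L^2(\mathbb T^d)\text{ for every }R.$$
Then $a_n\to a$ in $L^2_{\rm loc}$, by the operator norm inequality $\|M^{1/2}-N^{1/2}\|^2\le\|M-N\|$.

The Osgood condition is:

**(O)** $|\sigma(x,r)-\sigma(x,r')|\le\omega(|r-r'|)$, where $\omega$ is continuous, concave, nondecreasing, positive on $(0,\infty)$, and $\int_0^1dr/\omega(r)=\infty$.

### Solutions

For $\varepsilon\in[0,1]$, a control $h$ and a deterministic $u_0\in L^1$, consider
$$du+\operatorname{div}B(u)\,dt=\operatorname{div}(A(u)\nabla u)\,dt+f\,dt+g\cdot dW,\qquad f=\sigma(x,u)\cdot h,\quad g=\sqrt\varepsilon\,\sigma(x,u).\tag{2.1}$$
For a compactly supported $\chi$ and a matrix function $M$, write
$$M^\chi(r)=\int_{-\infty}^r\chi M\,d\xi,\qquad B_\chi(r)=\int_{-\infty}^r\chi\,dB.$$
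Stieltjes integrals against $dB$ are defined by integration by parts. The divergence of a matrix is taken row by row.

A *test pair* $(S,\varphi)\in C^\infty(\mathbb R)\times C^\infty(\mathbb T^d)$ is one for which either $S'$ has compact support, or $S''$ has compact support and $\varphi\equiv1$.

**Definition.** A *solution* of (2.1) is an adapted process $u$ with paths in $\mathcal C_1$ and $u(0)=u_0$, such that almost surely there are a measurable $G:Q_T\to\mathbb R^d$ and a Radon measure $\mu$ on $[0,T]\times\mathbb T^d\times\mathbb R$ with the following properties.

**(S1)** $\mu\ge|G|^2\delta_{u(t,x)}(d\xi)\,dx\,dt$.

**(S2)** $\operatorname{div}a^\chi(u)=\chi(u)G$ in distributions, for all $\chi\in C_c^\infty(\mathbb R)$.

**(S3)** For each test pair, almost surely, for all $t\in[0,T]$,
$$\begin{aligned}\int S(u(t))\varphi+\int_{[0,t]\times\mathbb T^d\times\mathbb R}S''(\xi)\varphi\,d\mu={}&\int S(u_0)\varphi+\int_0^t\!\!\int\big(B_{S'}(u)\cdot\nabla\varphi+A^{S'}(u):D^2\varphi\big)\\&+\int_0^t\!\!\int\big(S'(u)f+\tfrac12S''(u)|g|^2\big)\varphi+\int_0^t\Big(\int S'(u)g\varphi\Big)\cdot dW.\end{aligned}$$
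The terms containing $A$ and $B$ are absent when $\varphi\equiv1$.

We do not require $G$ and $\mu$ to depend measurably on the sample point. By (S3), the $\mu$-integral there is a continuous adapted process of finite variation, and this is all we use.

This definition includes the usual notions of solution.

*Variational solutions.* We use the following Itô formula ([3, Appendix], after localization). Suppose that $w\in\mathcal C_2\cap L^2(0,T;H^1)$ a.s. and $dw=(\operatorname{div}F+f)\,dt+g\cdot dW$, with $F,f,g$ a.s. square integrable. Then, for $S\in C^2$ with $S''$ bounded,
$$d\!\int S(w)\varphi=\int\Big(-F\cdot\nabla(S'(w)\varphi)+S'(w)f\varphi+\tfrac12S''(w)|g|^2\varphi\Big)dt+\Big(\int S'(w)g\varphi\Big)\cdot dW.\tag{2.2}$$
Suppose $A$ is bounded and $B$ has linear growth. By (2.2), every weak solution in $\mathcal C_2\cap L^2(0,T;H^1)$ is a solution, with $G=a(u)\nabla u$ and equality in (S1). This covers the solutions in [6].

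*Kinetic solutions.* Let $h=0$. By [3, Theorem 2.7], a kinetic solution with paths in every $\mathcal C_p$ exists if $B\in C^2$ has a polynomially bounded derivative, $a$ is bounded and Lipschitz, $\sigma$ is Lipschitz in $(x,r)$, and $u_0$ is bounded.

Kinetic solutions in the sense of [3] satisfy (S1) and (S2) by definition, with a finite measure $\mu$, which we restrict to $t<T$. Testing the kinetic equation with $\alpha(t)\varphi(x)S'(\xi)$ gives (S3) for compactly supported $S'$. Replacing $S'$ by $\theta_RS'$ and letting $R\to\infty$ gives the case $\varphi\equiv1$. Taking $S'=\theta_R$ at $t=0$ and letting $R\to\infty$ gives $u(0)=u_0$. So these are solutions too.

### Results

The *skeleton equation* is (2.1) with $\varepsilon=0$ and deterministic $h$.

**Theorem 1.** Let $(A,B,\sigma)$ satisfy (O), and let $u_0\in L^p$ with $1\le p<\infty$.

(a) For each $h\in L^2(0,T;\ell^2)$ the skeleton equation has a unique solution $v^{u_0,h}$, and it lies in $\mathcal C_p$. If $u_0^n\to u_0$ in $L^p$ and $h_n\rightharpoonup h$, then $v^{u_0^n,h_n}\to v^{u_0,h}$ in $\mathcal C_p$.

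(b) Equation (2.1) with $h=0$ has a pathwise unique solution on every stochastic basis under either of the following conditions.

- **(W1)** $\sigma$ does not depend on $x$.
- **(W2)** $\sigma$ is Lipschitz in $x$, locally uniformly in $r$, and for every bounded interval $J$,
$$\|B(\cdot+z)-B\|_{L^\infty(J)}+\|a(\cdot+z)-a\|_{L^2(J)}=o(|z|^{1/2})\quad\text{as }z\to0.$$

Define
$$I_{u_0}(w)=\inf\{\tfrac12\|h\|^2:\ w\text{ solves the skeleton equation with data }u_0,h\},\qquad\inf\emptyset=\infty.$$
A family $u^{\varepsilon,u_0}$ satisfies the *LDP in a Banach space $\mathcal X$, uniformly on $\mathcal K$,* if each $I_{u_0}$, $u_0\in\mathcal K$, has compact sublevel sets in $\mathcal X$ and, for all $\gamma,M>0$,
$$\liminf_{\varepsilon\to0}\ \inf_{u_0\in\mathcal K}\ \inf_{I_{u_0}(w)\le M}\Big(\varepsilon\log\mathbb P(\|u^{\varepsilon,u_0}-w\|_{\mathcal X}<\gamma)+I_{u_0}(w)\Big)\ge0,\tag{2.3}$$
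$$\limsup_{\varepsilon\to0}\ \sup_{u_0\in\mathcal K}\ \sup_{0\le s\le M}\Big(\varepsilon\log\mathbb P\big(\operatorname{dist}_{\mathcal X}(u^{\varepsilon,u_0},\{I_{u_0}\le s\})\ge\gamma\big)+s\Big)\le0.\tag{2.4}$$
For a single $u_0$ this is equivalent to the usual LDP with good rate function $I_{u_0}$ [8, Chapter 3].

**Theorem 2 (main theorem).** Let $(A,B,\sigma)$ be a triple satisfying (O), and let $(A_\varepsilon,B_\varepsilon,\sigma_\varepsilon)\to(A,B,\sigma)$ as $\varepsilon\to0$. Let $1\le p<\infty$ and $\mathcal K\subset L^p$. For $\varepsilon\in(0,1]$ and $u_0\in\mathcal K$, let $u^{\varepsilon,u_0}$ be any solution of (2.1), on any stochastic basis, with $h=0$ and coefficients $(A_\varepsilon,B_\varepsilon,\sigma_\varepsilon)$.

(a) If $\mathcal K$ is compact in $L^p$, the LDP holds in $\mathcal C_p$, uniformly on $\mathcal K$.

(b) If in addition $p\ge2$ and $A_\varepsilon\ge cI$ for a fixed $c>0$, it holds in $\mathcal C_p\cap L^2(0,T;H^1)$, uniformly on $\mathcal K$.

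(c) Suppose the coefficients do not depend on $\varepsilon$, that $cI\le A\le CI$ with $c>0$, and that
$$|A(r)-A(r')|+|B(r)-B(r')|\le C|r-r'|^{1/2}\quad\text{for }|r-r'|\le1.$$
Then the LDP in $\mathcal C_p$ is uniform on every $\mathcal K$ that is bounded in some $L^q$ with $q>p$ and $q\ge2$.

For noise independent of $x$, as in [6], Theorem 1(b) supplies the solutions for all $A$ and $B$. For a general triple it supplies them for every smooth regularization, and Theorem 2 applies however fast the regularization is removed.

**Sharpness of (O).** Let $\omega$ be a concave modulus with $\omega(0)=0$ and $\int_0^1dr/\omega<\infty$. Take $\sigma(r)=\omega(|r|)e_1$ and $u_0=0$. Then $u^\varepsilon\equiv0$ is a solution. The spatially constant function defined by $\int_0^{w(t)}dr/\omega=t$ solves the skeleton equation with $h=e_1$. Thus $I_0(w)\le T/2$ and $w\ne0$, so (2.3) fails.

In Sections 3–5, constants $C$ depend only on $d,T,L,p$ and the fixed cut-offs and mollifiers.

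## 3. Control of large values

For a solution $u$ and $R\ge2$, put
$$\tau_R(u)=\sup_{t\le T}\int|u|^p1_{\{|u|\ge R/2\}}\,dx+\frac1R\,\mu\{R/2\le|\xi|\le3R\}.$$

**Lemma 3.** There are numbers $y_R(u_0)$, independent of the coefficients, such that every solution with $u_0\in L^p$ satisfies
$$\mathbb P\big(\tau_R(u)>\lambda e^{C(1+\|h\|)}\big)\le Cy_R(u_0)/\lambda\qquad(\lambda>0).$$
We have $y_R(u_0)\le C(1+\|u_0\|_p^p)$. Moreover $y_R(u_0)\to0$ as $R\to\infty$, uniformly on sets where $|u_0|^p$ is uniformly integrable.

*Proof.* If $p=1$, let $m=2$ and $F(r)=\sqrt{1+r^2}-1$. If $p>1$, fix an even integer $m>p$ and define $F$ by $F(0)=F'(0)=0$ and $F''(r)=r^{m-2}(1+r^2)^{(p-m)/2}$. In both cases $F$ is comparable to $\min(|r|^p,|r|^m)$, $F''>0$ away from $0$, and $|rF'|+r^2F''\le CF$.

Set $\Psi=R^pF(\cdot/R)$ and $y_R(u_0)=\int\Psi(u_0)+R^{p-m}$. The claims about $y_R$ follow from
$$\Psi(r)\le C|r|^p\min(1,|r|/R)^{m-p}.$$
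Considering $|r|\le1$ and $|r|\ge1$ separately gives
$$(1+|r|)|\Psi'|+(1+|r|)^2\Psi''\le C(\Psi+R^{p-m}).\tag{3.1}$$

For $k\ge3R$ define $\Psi_k$ by $\Psi_k''=\theta_k\Psi''$ and $\Psi_k(0)=\Psi_k'(0)=0$. It equals $\Psi$ on $[-k,k]$. For $|r|\ge k$,
$$|r\Psi_k'|+r^2\Psi_k''\le Ck^{p-1}|r|\le C\Psi_k(r),$$
where the last step uses convexity. So $\Psi_k$ satisfies (3.1) uniformly in $k$.

Let $Y_t=\int\Psi_k(u(t))+R^{p-m}$, $V_t=\int_{[0,t]\times\mathbb T^d\times\mathbb R}\Psi_k''\,d\mu$ and $\Lambda_t=C\int_0^t(1+|h|)$. By (S3) with $\varphi\equiv1$ and (3.1), the process
$$e^{-\Lambda_t}Y_t+\int_0^te^{-\Lambda}\,dV$$
is a nonnegative local supermartingale. The maximal inequality gives
$$\mathbb P\big(\sup_tY_t+V_T>2\lambda e^{\Lambda_T}\big)\le y_R(u_0)/\lambda.$$
Let $k\to\infty$ by monotone convergence. To finish, note that $\Psi\ge|r|^p/C$ for $|r|\ge R/2$, and $\Psi''\ge R^{p-2}/C\ge1/(CR)$ for $R/2\le|r|\le3R$. ∎

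For any two solutions and any times $t,t'$ we have the elementary bound
$$\|u(t)-\tilde u(t')\|_p^p\le R^{p-1}\|u(t)-\tilde u(t')\|_1+2^p(\tau_R(u)+\tau_R(\tilde u)).\tag{3.2}$$
By Lemma 3, $\tau_R(u)\to0$ a.s. along a sequence $R\to\infty$. Hence every solution with $u_0\in L^p$ has paths in $\mathcal C_p$.

## 4. A pathwise doubling inequality

Let $\varrho_\eta$ and $\psi_\delta$ be standard even nonnegative mollifiers on $\mathbb T^d$ and $\mathbb R$, with $\psi_\delta$ supported in $[-\delta,\delta]$. Put $\rho_\eta=\varrho_\eta*\varrho_\eta$.

Let $u,\tilde u$ be solutions with the same $W$ and $h$. Their triples, noise intensities and initial data may differ. We evaluate objects without a tilde at $x$ and objects with a tilde at $y$, and write
$$\langle F\rangle=\iint F\rho_\eta(x-y)\,dx\,dy,\qquad D_\eta[u,\tilde u](t)=\langle|u(t)-\tilde u(t)|\rangle.$$
With $J=[-3R,3R]$, put
$$\alpha_1=\sup_{|z|\le2\delta}\|B(\cdot+z)-\tilde B\|_{L^\infty(J)},\qquad\alpha_2=\sup_{|z|\le2\delta}\|a(\cdot+z)-\tilde a\|_{L^2(J)},\qquad e=\delta+\frac{\alpha_1}\eta+\frac{\alpha_2^2}{\eta^2}.$$

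**Lemma 4.** Let $R\ge2$ and $\eta,\delta\in(0,1)$. Let $E=\{|u|\vee|\tilde u|\le3R\}$. Almost surely, $D=D_\eta[u,\tilde u]$ satisfies, for all $t$,
$$\begin{aligned}D(t)\le{}&D(0)+Ce+C(1+\|h\|)(\tau_R(u)+\tau_R(\tilde u))+\int_0^t\langle|f-\tilde f|1_E\rangle\,ds\\&+\frac C\delta\int_0^T\big\langle|g-\tilde g|^21_E1_{\{|u-\tilde u|\le2\delta\}}\big\rangle\,ds+M_t.\end{aligned}$$
Here $M$ is a continuous martingale with $M_0=0$ and $[M]_T\le CR^2(\varepsilon+\tilde\varepsilon)$.

*Proof.* Write $\tau=\tau_R(u)+\tau_R(\tilde u)$.

**Step 1: the test function.** Let $H(r)=\int_{-\infty}^r\psi_\delta$, and define
$$\Phi(r,\tilde r)=\int\theta_R(\xi)\big[H(r-\xi)+H(\tilde r-\xi)-2H(r-\xi)H(\tilde r-\xi)\big]d\xi,$$
$$K(r,\tilde r)=\int\theta_R(\xi)\psi_\delta(r-\xi)\psi_\delta(\tilde r-\xi)\,d\xi.$$
If $H$ were the Heaviside function, $\Phi$ would equal $|\int_r^{\tilde r}\theta_R|$. Therefore
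$$\big|\Phi(r,\tilde r)-|r-\tilde r|\big|\le4\delta+(|r|-R)^++(|\tilde r|-R)^+.\tag{4.1}$$
Directly from the definitions,
$$|\Phi_r|\le1_{\{|r|\le3R\}},\qquad\Phi_{r\tilde r}=-2K,\qquad0\le K\le\frac C\delta1_{\{|r-\tilde r|\le2\delta,\ |r|\vee|\tilde r|\le3R\}}.\tag{4.2}$$
The function $\Phi_r+\Phi_{\tilde r}$ is given by the formula for $\Phi$ with $\theta_R'$ in place of $\theta_R$. This formula and its derivative in $r$ give
$$\Phi_r+\Phi_{\tilde r}=0\ \text{ if }|r|\vee|\tilde r|\le R/2,\qquad|\Phi_{rr}-2K|\le\frac CR1_{\{R/2\le|r|\le3R\}}.\tag{4.3}$$
The same statements hold with $r$ and $\tilde r$ exchanged.

**Step 2: the product rule.** By (S3), $X_t^{\xi,z}=\int H(u(t,x)-\xi)\varrho_\eta(x-z)\,dx$ is a continuous semimartingale. Define $\tilde X$ in the same way. Then
$$\langle\Phi(u,\tilde u)\rangle=\iint\theta_R(\xi)(X+\tilde X-2X\tilde X)\,d\xi\,dz.$$
Apply Itô's product rule for each $(\xi,z)$ and integrate. The test functions and all their derivatives depend uniformly continuously on $(\xi,z)$, so the integration is justified by passing to the limit in Riemann sums. The terms linear in $X$ or $\tilde X$ produce no contribution from the flux or the diffusion matrix, since derivatives of $\varrho_\eta$ have integral zero.

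Put $k_{r,\tilde r}(\zeta)=1_{\{\zeta<r\}}\int_{-\infty}^{\tilde r}K(\zeta,\tilde\zeta)\,d\tilde\zeta$. We obtain
$$\langle\Phi\rangle(t)-\langle\Phi\rangle(0)=T_1+T_2+T_3+T_4+M_t,$$
where
$$\begin{aligned}
T_1&=-2\int_0^t\!\!\iint\nabla\rho_\eta(x-y)\cdot\Big(\int k_{u,\tilde u}\,dB-\int k_{\tilde u,u}\,d\tilde B\Big),\\
T_2&=-2\int_0^t\!\!\iint D^2\rho_\eta(x-y):\int_{-\infty}^u\!\int_{-\infty}^{\tilde u}K(\zeta,\tilde\zeta)\big(A(\zeta)+\tilde A(\tilde\zeta)\big)\,d\tilde\zeta\,d\zeta,\\
T_3&=-\int_{[0,t]\times\mathbb T^d\times\mathbb R}\int\rho_\eta(x-y)\Phi_{rr}(r,\tilde u(s,y))\,dy\,d\mu(s,x,r)-(\text{the symmetric term with }\tilde\mu),\\
T_4&=\int_0^t\big\langle\Phi_rf+\Phi_{\tilde r}\tilde f+\tfrac12\Phi_{rr}|g|^2+\Phi_{r\tilde r}\,g\cdot\tilde g+\tfrac12\Phi_{\tilde r\tilde r}|\tilde g|^2\big\rangle\,ds,\\
M_t&=\int_0^t\langle\Phi_rg+\Phi_{\tilde r}\tilde g\rangle\cdot dW.
\end{aligned}$$
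The bound on $[M]_T$ follows from (4.2).

**Step 3: the flux.** We have $k_{r,\tilde r}=1_{(-\infty,r)}\,\psi_\delta*(\theta_RH(\tilde r-\cdot))$. This function is supported in $J$ and has total variation at most $4$. Its $L^1$ distance from $\theta_R1_{(-\infty,r\wedge\tilde r)}$ is at most $5\delta$. Hence $k=k_{r,\tilde r}-k_{\tilde r,r}$ has variation at most $8$, and $\|k\|_1\le10\delta$. It follows that
$$\Big|\int k\,dB\Big|\le8\|B-B*\psi_\delta\|_{L^\infty(J)}+10\delta\|(B*\psi_\delta)'\|_{L^\infty(J)}\le C\alpha_1.$$
Also $|\int k_{\tilde r,r}\,d(B-\tilde B)|\le4\alpha_1$. Thus $|T_1|\le C\alpha_1/\eta$.

**Step 4: the diffusion.** By (4.3) and (S1),
$$T_3\le C\tau-2\int_0^t\langle K(u,\tilde u)(|G|^2+|\tilde G|^2)\rangle\le C\tau-4\int_0^t\langle K(u,\tilde u)\,G\cdot\tilde G\rangle.$$
Insert the definition of $K$, apply (S2) with $\chi=\psi_\delta(\cdot-\xi)$ to both solutions, and integrate by parts in $x$ and $y$. This gives
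$$-4\int_0^t\langle K\,G\cdot\tilde G\rangle=4\int_0^t\!\!\iint D^2\rho_\eta(x-y):\int_{-\infty}^u\!\int_{-\infty}^{\tilde u}K(\zeta,\tilde\zeta)\,a(\zeta)\tilde a(\tilde\zeta)\,d\tilde\zeta\,d\zeta.$$
Since $D^2\rho_\eta$ is symmetric, $D^2\rho_\eta:(A+\tilde A-2a\tilde a)=D^2\rho_\eta:(a-\tilde a)^2$. Hence
$$T_2+T_3\le C\tau+\frac C{\eta^2}\iint K(\zeta,\tilde\zeta)|a(\zeta)-\tilde a(\tilde\zeta)|^2\,d\zeta\,d\tilde\zeta.$$
The last double integral equals
$$\iint\psi_\delta(z)\psi_\delta(z')\int\theta_R(\xi)|a(\xi+z)-\tilde a(\xi+z')|^2\,d\xi\,dz\,dz'\le\alpha_2^2.$$

**Step 5: the forcing.** Put $U=|u|1_{\{|u|\ge R/2\}}+|\tilde u|1_{\{|\tilde u|\ge R/2\}}$, so that $\langle U\rangle\le\tau$. By (4.2), (4.3) and linear growth,
$$\Phi_rf+\Phi_{\tilde r}\tilde f\le|f-\tilde f|1_E+C|h|U.$$
For the same reasons, the three second-order terms in $T_4$ sum to at most $K|g-\tilde g|^2+CU$. Combining these estimates with (4.1) and (4.2) proves the lemma. ∎

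The error $e$ involves $A$ and $B$ only on a bounded interval. For equal coefficients and fixed $\eta$, it tends to zero with $\delta$ by continuity of translations. The only term that becomes singular as $\delta\to0$ carries a factor $\varepsilon$ or $\tilde\varepsilon$. This is why the small-noise limit needs no regularity or growth assumptions.

## 5. Stability

**Proposition 5.** Let $(A,B,\sigma)$ satisfy (O), and let $u_0\in L^p$. For each $n$, let $u_n,\tilde u_n$ be solutions on a common stochastic basis, which may depend on $n$, with the same $W$ and the same control $h_n$. Suppose that both sequences of triples converge to $(A,B,\sigma)$ and both sequences of initial data converge to $u_0$ in $L^p$. Assume one of the following:

(i) $\varepsilon_n,\tilde\varepsilon_n\to0$, and $\|h_n\|$ is bounded in probability;

(ii) $\varepsilon_n=\tilde\varepsilon_n$, $h_n=0$, and $(A,B,\sigma)$ satisfies (W1) or (W2).

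Then $\|u_n-\tilde u_n\|_{\mathcal C_p}\to0$ in probability. Moreover, for each $\gamma>0$ there is $\eta$ such that
$$\limsup_n\mathbb P\big(\sup_tD_\eta[w_n,w_n'](t)>\gamma\big)\le\gamma\tag{5.1}$$
for each choice of the sequences $(w_n),(w_n')$ among $(u_n),(\tilde u_n)$.

*Proof.* We prove (5.1) for $(u_n,\tilde u_n)$. The same choices of parameters work for the other pairs. Put
$$\lambda_R(x,y)=\sup_{|r|\le3R}|\sigma(x,r)-\sigma(y,r)|,\qquad\kappa_n(x)=\sup_{|r|\le3R}\big(|\sigma_n-\sigma|+|\tilde\sigma_n-\sigma|\big)(x,r).$$
For fixed $R$ we have $\kappa_n\to0$ in $L^2$. Also $\langle\lambda_R\rangle\to0$ as $\eta\to0$, by continuity of translations in $L^1(\mathbb T^d;C(J;\ell^2))$. On $E$,
$$|\sigma_n(x,u_n)-\tilde\sigma_n(y,\tilde u_n)|\le\omega(|u_n-\tilde u_n|)+\lambda_R(x,y)+\kappa_n(x)+\kappa_n(y).\tag{5.2}$$
Lemma 4 and Jensen's inequality give, for $D_n=D_\eta[u_n,\tilde u_n]$,
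$$0\le D_n(t)\le Z_n+\int_0^t|h_n|\,\omega(D_n)\,ds+M^n_t,\tag{5.3}$$
where
$$Z_n=D_n(0)+Ce_n+C(1+\|h_n\|)\big(\tau_R(u_n)+\tau_R(\tilde u_n)+\langle\lambda_R\rangle+\|\kappa_n\|_2\big)+N_n$$
and $N_n$ is the term with the factor $C/\delta$ in Lemma 4.

As $n\to\infty$, $D_n(0)$ tends to $\langle|u_0(x)-u_0(y)|\rangle$, which tends to zero with $\eta$. Likewise $e_n$ tends to the value $e_\infty$ of $e$ for $\tilde B=B$ and $\tilde a=a$. For fixed $R$ and $\eta$, $e_\infty\to0$ as $\delta\to0$.

We claim that for each $\nu>0$ there are $R,\eta,\delta$ with
$$\limsup_n\mathbb P(Z_n>\nu)\le\nu.\tag{5.4}$$
First choose $R$ by Lemma 3, so that the terms containing $\tau_R$ are small with high probability, uniformly in $n$.

In case (i), next choose $\eta$ small, and then $\delta$ small. Since $N_n\le CR^2(\varepsilon_n+\tilde\varepsilon_n)/\delta\to0$, this gives (5.4).

In case (ii), (5.2) gives
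$$N_n\le C\delta^{-1}\big(\omega(2\delta)^2+\langle\lambda_R^2\rangle+\|\kappa_n\|_2^2\big).$$
There is a sequence $\delta_j\to0$ with $\omega(2\delta_j)^2/\delta_j\to0$. Otherwise $\omega(r)$ would be at least a multiple of $\sqrt r$ near zero, contradicting (O).

- Under (W1), $\lambda_R=0$. Choose $\eta_j\to0$ so slowly that $e_\infty\to0$.
- Under (W2), the limiting values of $\alpha_1,\alpha_2$ are at most $s_j\sqrt{\delta_j}$, with $0<s_j\to0$. Choose $\eta_j^2=s_j\delta_j$. Then $e_\infty\le\delta_j+\sqrt{s_j}+s_j$ and $\langle\lambda_R^2\rangle/\delta_j=O(s_j)$.

Taking $j$ large proves (5.4).

We now deduce (5.1). In case (i), $\sup_t|M_t^n|\to0$ in probability. On the event $\{Z_n\le\nu,\ \sup|M^n|\le\nu,\ \|h_n\|\le N\}$, the Bihari–Osgood inequality applied to (5.3) gives
$$\int_{2\nu}^{2\nu\vee\sup D_n}\frac{dr}{\omega(r)}\le N\sqrt T.$$
Choose $N$ large and then $\nu$ small. By (O), this proves (5.1).

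In case (ii), (5.3) gives $M^n\ge-Z_n$. By optional stopping, the probability that $M^n$ reaches $\sqrt\nu$ before $-2\nu$ is at most $2\sqrt\nu$. Hence
$$\mathbb P(\sup D_n>\nu+\sqrt\nu)\le\mathbb P(Z_n>\nu)+2\sqrt\nu,$$
which proves (5.1).

Finally, $\|u_n(t)-\tilde u_n(t)\|_1\le D_\eta[u_n,\tilde u_n](t)+D_\eta[\tilde u_n,\tilde u_n](t)$. So (5.1) gives convergence in $\mathcal C_1$. Lemma 3 and (3.2) give convergence in $\mathcal C_p$. ∎

## 6. Proof of Theorem 1

**Lemma 6.** Let $u_n$ be solutions on one stochastic basis, with the same $W$ and $\varepsilon$, whose triples converge to $(A,B,\sigma)$. Suppose their controls are deterministic, $h_n\rightharpoonup h$, and $u_n\to u$ in $\mathcal C_1$ in probability. Then $u$ is a solution for $(A,B,\sigma)$, $\varepsilon$ and $h$.

*Proof.* Pass to a subsequence with $u_n\to u$ a.s. For $\chi\in C_c^\infty$, the functions $(B_n)_\chi$, $A_n^\chi$ and $a_n^\chi$ converge uniformly to their bounded continuous limits. By linear growth and Vitali's theorem, for every test pair,
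$$\int S'(u_n)\sigma_n(x,u_n)\varphi\,dx\to\int S'(u)\sigma(x,u)\varphi\,dx\quad\text{in }L^2(0,T;\ell^2).$$
The Itô corrections converge by bounded convergence, and the stochastic integrals converge uniformly in probability.

Fix a countable dense family of test pairs that includes $\varphi\equiv1$, $S''=\theta_R$ for all integers $R$. Along a further subsequence, almost surely, every term of (S3) not involving $\mu_n$ converges, for all $t$ and all pairs in the family.

Fix such a sample point. The masses $\mu_n\{|\xi|\le R\}$ are bounded for each $R$, so a subsequence of $\mu_n$ converges vaguely to some $\mu$. For pairs in the family, (S3) passes to the limit at $t=T$ and at every time not charged by $\mu$. By right continuity it holds for all $t$. By density it holds a.s. for each test pair.

For $\chi\in C_c^\infty$, the fields $\chi(u_n)G_n=\operatorname{div}a_n^\chi(u_n)$ are bounded in $L^2(Q_T)$ by (S1). They therefore converge weakly to $G^\chi:=\operatorname{div}a^\chi(u)$. Since $u_n\to u$ in measure, $G^{\chi\chi_1}=\chi(u)G^{\chi_1}$ for any two such functions $\chi,\chi_1$. So setting $G=G^{\theta_R}$ on $\{|u|\le R\}$, for $R=2^j$, defines $G$ consistently, and (S2) holds.

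For continuous $\phi(t,x)$, weak lower semicontinuity gives
$$\int_{Q_T}\phi^2\chi(u)^2|G|^2\le\int\phi^2\chi^2\,d\mu.$$
By a partition of unity, this implies (S1). ∎

**Uniqueness.** Apply Proposition 5 to constant sequences, using case (i) for the skeleton and case (ii) for the SPDE.

**Existence.** Mollify and truncate the coefficients, keep finitely many components of $\sigma$, and add $I/n$ to $a$. After enlarging $L$, this gives triples $(A_n,B_n,\sigma_n)\to(A,B,\sigma)$ in which $a_n-I/n\ge0$, $B_n$ and $\sigma_n$ are smooth and compactly supported. Take smooth $u_0^n\to u_0$ in $L^p$. The regularized SPDE has a solution by the result of [3] quoted in Section 2.

For the regularized skeleton, map $w\in L^2(Q_T)$ to the variational solution $z$ of the linear problem
$$\partial_tz-\operatorname{div}(A_n(w)\nabla z)=-\operatorname{div}B_n(w)+\sigma_n(x,w)\cdot h,\qquad z(0)=u_0^n.$$
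The range of this map is bounded in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$, hence relatively compact in $L^2(Q_T)$. The map is continuous, by this compactness and uniqueness for the linear problem. Schauder's theorem gives a fixed point, which is a solution by (2.2).

In both cases, Proposition 5 applied to arbitrary pairs of subsequences shows that the approximate solutions are Cauchy in probability in $\mathcal C_p$. By Lemma 6, the limit is a solution.

**Continuity of the skeleton map.** Let $v_n=v^{u_0^n,h_n}$ and $\gamma\in(0,1)$. By Lemma 3 and (5.1), there are $R$ and $\eta$ such that $\tau_R(v_n)\le\gamma$ and $\sup_tD_\eta[v_n,v_n]\le\gamma$ for all large $n$. Let $S'=\theta_R$, $S(0)=0$ and $z_n=\rho_\eta*S(v_n)$. For these $n$,
$$\|v_n-z_n\|_{\mathcal C_1}\le2\gamma.$$
The functions $z_n(t)$ are bounded in $C^1(\mathbb T^d)$. Applying (S3) with $\varphi=\rho_\eta(\cdot-y)$ and integrating in $y$ gives
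$$\|z_n(t)-z_n(s)\|_1\le C'|t-s|^{1/2}+C\gamma,$$
where $C'$ is independent of $n$.

Since $\gamma$ is arbitrary, $(v_n)$ is equicontinuous in $L^1$ and its values form a totally bounded set. By the Arzelà–Ascoli theorem it is relatively compact in $\mathcal C_1$. By Lemma 6 and uniqueness, its only limit point is $v^{u_0,h}$. Lemma 3 and (3.2) give convergence in $\mathcal C_p$. ∎

For a random control $h$, define $v^{u_0,h}$ sample by sample. By uniqueness on $[0,t]$, its value at time $t$ depends only on $h1_{[0,t]}$, and this dependence is continuous. So it is adapted, and it solves (2.1) with $\varepsilon=0$.

## 7. The large deviation bounds

Consider the following property of a pair $(\mathcal X,\mathcal K)$ from Theorem 2.

**(C)** Let $\varepsilon_n\to0$ and $u_0^n\in\mathcal K$. Let $u_n$ solve (2.1) with initial value $u_0^n$, intensity $\varepsilon_n$, triple $(A_{\varepsilon_n},B_{\varepsilon_n},\sigma_{\varepsilon_n})$ and control $h_n$, where $\|h_n\|$ is bounded in probability. Then $\|u_n-v^{u_0^n,h_n}\|_{\mathcal X}\to0$ in probability.

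**Lemma 7.** Property (C) implies (2.3) and (2.4).

*Proof.* Suppose that $\mathbb Q\sim\mathbb P$ and that $\tilde W=W-\varepsilon^{-1/2}\int_0^\cdot h$ is a sequence of independent $\mathbb Q$-Brownian motions. Then a solution with zero control under $\mathbb P$ is a solution with noise $\tilde W$ and control $h$ under $\mathbb Q$. This is immediate from the definition.

*Lower bound.* If (2.3) fails, there are $\kappa>0$, $\varepsilon_n\to0$, $u_0^n\in\mathcal K$ and $w_n$, with $s_n=I_{u_0^n}(w_n)\le M$, such that
$$\mathbb P(E_n)\le e^{-(s_n+3\kappa)/\varepsilon_n},\qquad E_n=\{\|u^{\varepsilon_n,u_0^n}-w_n\|_{\mathcal X}<\gamma\}.$$
Choose a deterministic $h_n$ with $w_n=v^{u_0^n,h_n}$ and $\frac12\|h_n\|^2\le s_n+\kappa$. Let $\mathbb Q_n$ be the corresponding Girsanov measure, so that
$$\frac{d\mathbb P}{d\mathbb Q_n}=\exp\Big(-\varepsilon_n^{-1/2}\int_0^Th_n\cdot d\tilde W-\frac{\|h_n\|^2}{2\varepsilon_n}\Big).$$
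By (C), $\mathbb Q_n(E_n)\to1$. By Chebyshev's inequality, $\mathbb Q_n(\sqrt{\varepsilon_n}\int_0^T h_n\cdot d\tilde W\le\kappa)\to1$. Hence $\mathbb P(E_n)\ge\frac12e^{-(s_n+2\kappa)/\varepsilon_n}$ for large $n$, a contradiction.

*Upper bound.* Let $E\in\mathcal F_T$ with $\mathbb P(E)>0$. Define $\mathbb Q$ by the density
$$Z=\varepsilon+(1-\varepsilon)1_E/\mathbb P(E).$$
Then $\varepsilon\le Z\le1/\mathbb P(E)$ and $\mathbb Q(E)\ge1-\varepsilon$.

Let $Z_t=\mathbb E[Z|\mathcal F_t]$. The Kunita–Watanabe decomposition gives a predictable $\zeta$ with $\mathbb E\|\zeta\|^2<\infty$ and $[Z,\beta_k]=\int_0^\cdot\zeta_k$. Put $b_t=\zeta_t/Z_{t-}$, so that $\mathbb E_{\mathbb Q}\|b\|^2<\infty$. By the theorems of Girsanov and Lévy, $\tilde W=W-\int_0^\cdot b$ is a sequence of independent $\mathbb Q$-Brownian motions.

The variable $\mathcal E=\exp(\int_0^Tb\cdot dW-\frac12\|b\|^2)$ has $\mathbb P$-expectation at most $1$. By Jensen's inequality,
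$$\tfrac12\mathbb E_{\mathbb Q}\|b\|^2=\mathbb E_{\mathbb Q}\log\mathcal E\le\log\mathbb E_{\mathbb Q}\mathcal E\le-\log\mathbb P(E).$$
Thus the control $h=\sqrt\varepsilon\,b$ satisfies $\frac12\mathbb E_{\mathbb Q}\|h\|^2\le-\varepsilon\log\mathbb P(E)$.

If (2.4) fails, there are $\kappa>0$, $\varepsilon_n\to0$, $u_0^n\in\mathcal K$ and $s_n\in[\kappa,M]$ for which the events $E_n$ in (2.4) satisfy $-\varepsilon_n\log\mathbb P(E_n)\le s_n-\kappa$. Apply the construction above to $E_n$. Then $\|h_n\|$ is bounded in $\mathbb Q_n$-probability, and Markov's inequality gives
$$\mathbb Q_n(\tfrac12\|h_n\|^2\le s_n)\ge\kappa/M.$$
On this event $I_{u_0^n}(v^{u_0^n,h_n})\le s_n$. Intersecting it with $E_n$ gives
$$\mathbb Q_n\big(\|u^{\varepsilon_n,u_0^n}-v^{u_0^n,h_n}\|_{\mathcal X}\ge\gamma\big)\ge\kappa/M-\varepsilon_n,$$
which contradicts (C). ∎

**Proof of Theorem 2(a).** By Theorem 1(a) and weak compactness, the infimum defining $I_{u_0}$ is attained when it is finite. So $\{I_{u_0}\le s\}$ is the image of the ball $\{\frac12\|h\|^2\le s\}$, and it is compact in $\mathcal C_p$.

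To check (C), compactness of $\mathcal K$ lets us assume that $u_0^n$ converges in $L^p$. Then (C) is Proposition 5(i) with $\tilde u_n=v^{u_0^n,h_n}$ and $\tilde\varepsilon_n=0$. Apply Lemma 7. ∎

## 8. Uniformly positive diffusion

In this section all diffusion matrices are at least $cI$, and the initial data lie in $L^2$.

### Gradients and energy

Solutions have paths in $\mathcal C_2$ by Section 3. In (S3), take $\varphi\equiv1$, $S''=\theta_R$ and $S(0)=S'(0)=0$, and let $R\to\infty$. This shows that the total mass $|\mu|$ is finite and
$$\tfrac12\|u(T)\|_2^2+|\mu|=\tfrac12\|u_0\|_2^2+\int_{Q_T}\big(uf+\tfrac12|g|^2\big)+\int_0^T\Big(\int ug\Big)\cdot dW,\qquad\|G\|_{L^2(Q_T)}^2\le|\mu|.\tag{8.1}$$

Both sides of (S2) are continuous under bounded pointwise convergence of $\chi$ with supports in a fixed interval. By the monotone class theorem, (S2) holds for bounded Borel $\chi$ with bounded support. Applying it entry by entry gives
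$$\operatorname{div}\int_{-\infty}^uNa\,d\xi=N(u)G\tag{8.2}$$
for every bounded Borel matrix function $N$ with bounded support. Take $N=1_{[-R,R]}a^{-1}$ and let $R\to\infty$. We obtain
$$u\in L^2(0,T;H^1),\qquad G=a(u)\nabla u.\tag{8.3}$$

**Lemma 8.** The skeleton solution $v=v^{u_0,h}$ satisfies
$$\tfrac12\|v(T)\|_2^2+\int_{Q_T}|a(v)\nabla v|^2=\tfrac12\|u_0\|_2^2+\int_{Q_T}v\,\sigma(x,v)\cdot h.$$

*Proof.* Take $\varphi\equiv1$, $S''=\chi\ge0$ and $S(0)=S'(0)=0$ in (S3). This gives
$$\int\chi\,d\mu\le\|\chi\|_{L^1}\big(\|u_0\|_1+\|f\|_{L^1(Q_T)}\big).$$
So the $\xi$-marginal of $\mu$ has a bounded density, as in [11, 2]. Since $|a|^2\in L^1_{\rm loc}$, (S1) implies $\theta_R(v)a(v)G\in L^2(Q_T)$. Using (8.2) with $N=\theta_Ra1_{\{|a|\le k\}}$ and letting $k\to\infty$, we get $\operatorname{div}A^{\theta_R}(v)=\theta_R(v)a(v)G$.

Let $S'=\theta_R$, $S(0)=0$ and $w=S(v)$. Then $|w|\le2R$ and $w\in L^2(0,T;H^1)$. Condition (S3) reads
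$$\partial_tw=\operatorname{div}F+\theta_R(v)f-\nu,\qquad F=\theta_R(v)a(v)G-B_{\theta_R}(v)\in L^2(Q_T),$$
where $\nu$ is the $(t,x)$-marginal of $\theta_R'(\xi)\mu$.

For each $x$, the function $w*\rho_\eta$ is continuous and of bounded variation in $t$. Apply the chain rule to half its square, integrate in $x$, and let $\eta\to0$. The term containing $\nu$ is at most $2R|\nu|\le C\mu\{|\xi|\ge R\}$ in absolute value. Hence
$$\Big|\tfrac12\|w(T)\|_2^2-\tfrac12\|w(0)\|_2^2+\int_{Q_T}\big(F\cdot\nabla w-\theta_R(v)fw\big)\Big|\le C\mu\{|\xi|\ge R\}.$$
Here $F\cdot\nabla w=\theta_R(v)^2|G|^2-\theta_R(v)B_{\theta_R}(v)\cdot\nabla v$. The last term is a divergence and integrates to zero. Let $R\to\infty$ and use $|\mu|<\infty$. ∎

**Lemma 9.** Let $(A_n,B_n,\sigma_n)\to(A,B,\sigma)$ and $h_n\rightharpoonup h$. Let $z_n$ be deterministic paths satisfying (8.2) and (8.3) for $a_n$, with $z_n\to v=v^{u_0,h}$ in $\mathcal C_2$. Suppose that
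$$\tfrac12\|z_n(T)\|_2^2+\int_{Q_T}|a_n(z_n)\nabla z_n|^2\le\tfrac12\|z_n(0)\|_2^2+\int_{Q_T}z_n\,\sigma_n(x,z_n)\cdot h_n+o(1).$$
Then $\nabla z_n\to\nabla v$ in $L^2(Q_T)$.

*Proof.* All unlabelled norms in this proof are those of $L^2(Q_T)$. We have $\int z_n\sigma_n(x,z_n)\,dx\to\int v\sigma(x,v)\,dx$ in $L^2(0,T;\ell^2)$. So Lemma 8 gives
$$\limsup_n\|a_n(z_n)\nabla z_n\|^2\le\|a(v)\nabla v\|^2.\tag{8.4}$$
In particular $\nabla z_n\rightharpoonup\nabla v$.

Put $b_n=(A_n-cI)^{1/2}$, which converges to $b=(A-cI)^{1/2}$ in $L^2_{\rm loc}$. By (8.2) with $N=\theta_Rb_na_n^{-1}$,
$$\theta_R(z_n)b_n(z_n)\nabla z_n=\operatorname{div}b_n^{\theta_R}(z_n)\longrightarrow\operatorname{div}b^{\theta_R}(v)=\theta_R(v)b(v)\nabla v$$
in distributions. Lower semicontinuity, followed by $R\to\infty$, gives $\liminf\|b_n(z_n)\nabla z_n\|\ge\|b(v)\nabla v\|$.

Since $|a_n\zeta|^2=c|\zeta|^2+|b_n\zeta|^2$ for $\zeta\in\mathbb R^d$, (8.4) now yields $\limsup\|\nabla z_n\|\le\|\nabla v\|$. Together with weak convergence, this gives strong convergence. ∎

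### Proof of Theorem 2(b)

By Theorem 1(a) and Lemmas 8 and 9, the skeleton map sends weakly convergent controls to strongly convergent paths in $\mathcal X=\mathcal C_p\cap L^2(0,T;H^1)$. So the sublevel sets are compact in $\mathcal X$.

It remains to check (C). We may assume $u_0^n\to u_0$ in $L^p$. Put $v_n=v^{u_0^n,h_n}$. By Proposition 5 and Lemma 3,
$$r_n=\|u_n-v_n\|_{\mathcal C_p}+\int_{Q_T}|g_n|^2+\Big|\int_0^T\Big(\int u_ng_n\Big)\cdot dW\Big|\to0$$
in probability.

Suppose that $\mathbb P(\|\nabla(u_n-v_n)\|_{L^2(Q_T)}>\gamma)\ge\gamma$ along a subsequence. Choose $N$ with $\mathbb P(\|h_n\|>N)\le\gamma/2$ for all $n$. For each large $n$ in the subsequence we can then select one sample point such that (8.1)–(8.3) hold there and
$$\|\nabla(u_n-v_n)\|_{L^2(Q_T)}>\gamma,\qquad\|h_n\|\le N,\qquad r_n\to0.$$
Along a further subsequence the selected controls converge weakly to some $h$. By Theorem 1(a), the selected paths of $v_n$, and hence those of $u_n$, converge to $v^{u_0,h}$ in $\mathcal C_2$.

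By (8.1), Lemma 9 applies to both sequences of paths. Their gradients therefore have the same strong limit, a contradiction. This proves (C), and Lemma 7 finishes the proof. ∎

### Proof of Theorem 2(c)

Compactness of the sublevel sets was proved in part (a), so we only check (C). Constants may now depend on the bounds in (c). Put $v_n=v^{u_0^n,h_n}$ and $w=u_n-v_n$. By Lemma 3 with exponent $2$, and by (8.1), the quantities $\|u_n\|_{\mathcal C_2}$ and $\|\nabla v_n\|_{L^2(Q_T)}$ are bounded in probability.

Here $A$ is bounded and $B$ has linear growth. Take $S'=\theta_R$ and $S(0)=0$ in (S3), and let $R\to\infty$. Since $\mu$ is finite, $u_n$ and $v_n$ are weak solutions in $\mathcal C_2\cap L^2(0,T;H^1)$. So (2.2) applies to $w$.

As in [10, 6], we use Yamada–Watanabe functions $j_k\in C^2$. They satisfy $j_k(0)=0$, $j_k''$ is supported in $[-1,1]$, and
$$|r|-1/k\le j_k(r)\le|r|,\qquad|j_k'|\le1,\qquad0\le|r|j_k''(r)\le2/k.$$
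By ellipticity, Young's inequality and the Hölder assumption,
$$j_k''(w)\nabla w\cdot\big[B(u_n)-B(v_n)-A(u_n)\nabla w-(A(u_n)-A(v_n))\nabla v_n\big]\le\frac Ck\big(1+|\nabla v_n|^2\big).$$
Since $w(0)=0$, (2.2) and Jensen's inequality give
$$\|w(t)\|_1\le\frac Ck\big(1+\|\nabla v_n\|_{L^2(Q_T)}^2\big)+r_{n,k}+\int_0^t|h_n|\,\omega(\|w\|_1)\,ds,$$
where
$$r_{n,k}=C\varepsilon_n\|j_k''\|_\infty\big(1+\|u_n\|_{\mathcal C_2}^2\big)+\sup_t\Big|\int_0^t\Big(\int j_k'(w)g_n\Big)\cdot dW\Big|.$$
For fixed $k$, $r_{n,k}\to0$ in probability. Choosing $k$ large and then $n$ large, the Bihari–Osgood inequality gives $\|w\|_{\mathcal C_1}\to0$ in probability.

Because $q>p$, the family $\{|u_0|^p:u_0\in\mathcal K\}$ is uniformly integrable. Lemma 3 and (3.2) therefore give $\|w\|_{\mathcal C_p}\to0$ in probability. This proves (C), and Lemma 7 finishes the proof. ∎
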